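# Principal bundles and Donaldson invariants for elliptic surfaces: the case of an arbitrary simple group

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $S$ be a nodal elliptic surface with general fiber $f$, and let $G$ be a simple, simply connected complex group with center $Z$. We study stable $G/Z$-bundles on $S$ whose obstruction class $w\in H^2(S;Z)$ vanishes on $f$. Our aim is to find the leading coefficient of their Donaldson polynomials, for every $G$, every such $w$, a base of any genus and any number of multiple fibers.

For $G=SL_2$ the condition on $w$ says that the fiber degree is even. For simply connected $S$, the coefficient was found by Friedman and Morgan [8] when $w=0$, and by Friedman [7] when $w$ is nonzero on the reduction of a fiber of even multiplicity. Fintushel and Stern [6] later determined the whole rank two series for $p_g>0$. Kronheimer [16] defined invariants for $SU(N)$, and Daemi and Xie [2] computed the rank three invariants of the surfaces $E(n)$, which have no multiple fibers. Mariño and Moore [19] predicted the form of the higher rank invariants, and there are explicit conjectures for $SL_N$ in [14], [15]. We know of no earlier calculation with multiple fibers outside type $A$.

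The main result is Theorem 4.1. It holds above an explicit bound on the instanton number which does not depend on the multiplicities. A multiple fiber $mF$ determines $w\cdot F\in Z$, and hence a symmetry $\sigma$ of the extended Dynkin diagram, which acts on the Cartan subalgebra. This fiber contributes the factor
$$m^{\dim\ker(1-\sigma)}\,\frac{\det(M\mid\operatorname{im}(1-\sigma))}{\det(1-\sigma\mid\operatorname{im}(1-\sigma))},$$
where $M$ is the mass matrix of the affine Toda system. For $SL_2$ the factor is $m$ or $1$, which is the asymmetry found in [7]. For $E_7$ it is $m^7$ or $m^4\sqrt{3/8}$.

Our invariants are intersection numbers on projective moduli spaces. We do not prove that they are smooth invariants for general $G$, and we do not determine the lower coefficients.

The description of bundles by cameral covers and Prym varieties is due to Donagi [4] and to Friedman, Morgan and Witten [10]. Section 1 constructs the weighted projective bundle needed to carry it out with multiple fibers and nonzero $w$. Section 2 associates a section of this bundle to each stable bundle on $S$. Section 3 finds all the bundles lying over a general section. Section 4 computes the volume of this family and proves the formula. The overall plan follows [7].

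## 1. Theta functions on the fibers.

Let $S\to C$ be a relatively minimal projective elliptic surface over a curve of genus $g$, and put $\chi=\chi(\mathcal O_S)$. As in [7], $S$ is *nodal*: its multiple fibers $m_1F_1,\dots,m_tF_t$ have smooth reductions, and its other $12\chi$ singular fibers are irreducible with one node.

Let $\epsilon:\mathcal C\to C$ be the orbifold with isotropy $\mathbb Z/m_i$ at the point $x_i$ under $F_i$. The map $\pi:S\to\mathcal C$ has integral fibers. Its fiber over $x_i$ is an étale cyclic cover $E_i\to F_i$ of degree $m_i$. Put $J=\operatorname{Pic}^0(S/\mathcal C)$ and $\mathcal L=\pi_*\omega_{S/\mathcal C}$, so that $\deg\mathcal L=\chi$.

Let $T$, $W$, $R$, $\Lambda$ and $r$ be a maximal torus, the Weyl group, the roots, the coroot lattice and the rank of $G$. We identify $\mathfrak t=\Lambda\otimes\mathbb R$ with its dual by the invariant inner product for which short coroots have square $2$. Let $\nu\in\{1,2,3\}$ be the ratio of the squared root lengths, and let $R_s$ be the set of short roots, empty if $\nu=1$.

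Let $\widetilde\Pi$ consist of the simple roots and the lowest root, and let $\sum_{\widetilde\Pi}g_\alpha\alpha^\vee=0$ be the primitive positive relation. Put $h=\sum g_\alpha$, and let $\rho_j$ be the number of $g_\alpha$ equal to $j$. Let $\Omega_j$ be the set of weights in $j$ times the closed fundamental alcove. Define numbers $e_j$ by
$$\sum_{j\ge1}X^j\sum_{\lambda\in\Omega_j}\Big(\frac r2-\frac{6|\lambda|^2}{j}\Big)=\prod_{\alpha\in\widetilde\Pi}(1-X^{g_\alpha})^{-1}\cdot\sum_{j\ge1}\frac{e_jX^j}{1-X^j}.\tag{1.1}$$

Each $z\in Z$ equals $\exp(2\pi i\varpi)$ for a unique vertex $\varpi$ of the alcove. There is a unique $\sigma_z\in W$ such that $v\mapsto\sigma_zv+\varpi$ preserves the alcove. The map $z\mapsto\sigma_z$ is a homomorphism, and $\sigma_z$ permutes $\widetilde\Pi$.

Fix $w\in H^2(S;Z)$ with $w\cdot f=0$. Put $\sigma_i=\sigma_{w\cdot F_i}$ and $r_i=\dim\ker(1-\sigma_i)$. Then $\sigma_i^{m_i}=1$, and $\sigma_i$ has $r_i+1$ orbits on $\widetilde\Pi$. For an orbit $O$, let $n_O$ be its size and $g_O$ the common value of $g_\alpha$ on it.

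Fix a $Z$-gerbe of class $w$. A *twisted bundle* is a $G/Z$-bundle together with an identification of its gerbe of liftings with this gerbe. Over a small chart of $\mathcal C$ the gerbe is trivial, and twisted bundles become $G$-bundles.

Put $Y=J\otimes\Lambda$. Locally $J=\mathbb C^*/q^{\mathbb Z}$ with $q=e^{2\pi i\tau}$, and at a nodal fiber $q$ is a local coordinate. Let $\Theta$ be the line bundle on $Y$, trivialized along the zero section, such that sections of $\Theta^j$ are functions on $T$ satisfying
$$\theta(q^\beta x)=q^{-j|\beta|^2/2}x^{-j\beta}\theta(x)\qquad(\beta\in\Lambda).$$
Comparing Fourier coefficients shows that the $W$-invariant sections have the local basis
$$\theta_\lambda=\sum_{\lambda'\in W\lambda+j\Lambda}q^{(|\lambda'|^2-|\lambda|^2)/2j}\,x^{\lambda'}\qquad(\lambda\in\Omega_j).$$
This includes the nodal fibers, because the shortest vectors in $W\lambda+j\Lambda$ are exactly those in $W\lambda$.

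Suppose that $R'\subset R$ is $W$-stable, and define $\iota$ by $\sum_{R'}\alpha(v)^2=\iota|v|^2$. Comparing factors of automorphy gives
$$\bigotimes_{\alpha\in R'}\alpha^*\big(\mathcal O_J(0)\otimes\mathcal L\big)\cong\Theta^\iota.\tag{1.2}$$
For $R'=R$ we have $\iota=2h$.

Two local trivializations of the gerbe differ on a fiber $E$ by an element of $H^1(E;Z)$, which is a $W$-fixed point of $Y$. Regluing $Y$ by these translations gives $Y^w\to\mathcal C$. The action of $W$ and the maps $\alpha:Y^w\to J$ remain defined.

The translations lift to the algebra of invariant theta functions, uniquely up to scaling. They are generated by $\theta(x)\mapsto\theta(zx)$ and by the maps
$$\theta(x)\longmapsto q^{j|\varpi|^2/2}x^{j\varpi}\theta(q^\varpi x).\tag{1.3}$$
Since $H^2(\mathcal C,\mathcal O^*)=0$, the local algebras glue to a graded algebra $\mathcal A$ on $\mathcal C$. Put $\mathcal V=\operatorname{Spec}\mathcal A$ and $\mathcal W=\operatorname{Proj}\mathcal A$.

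**Lemma 1.1.** *Locally on $\mathcal C$, the algebra $\mathcal A$ is polynomial on generators of degrees $g_\alpha$. The quotient $Y^w/W$ is the complement in $\mathcal W$ of a hyperplane over each nodal point.*

*Proof.* On a smooth fiber this is Looijenga's theorem [18] (see also [3], [9]). At $q=0$, the function $\theta_\lambda$ is the orbit sum of $x^\lambda$. So the algebra is polynomial on $\theta_0\in\mathcal A_1$ and the orbit sums of the fundamental weights, and $T/W=\{\theta_0\ne0\}$. Generators extend to nearby fibers by Nakayama's lemma. ∎

Let $\Delta_{R'}\subset\mathcal W$ be the reduced divisor whose pullback to $Y^w$ is $\sum_{R'}\ker\alpha$, and put $\Delta=\Delta_R$. By (1.2) there is a $\mathbb Q$-line bundle $D$ on $\mathcal C$ such that, as $\mathbb Q$-line bundles,
$$\mathcal O(\Delta_{R'})\otimes\mathcal L^{|R'|}=(\mathcal O(1)\otimes D)^{\iota}\tag{1.4}$$
for every $R'$.

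Let $V_j$ be the degree $j$ part of $\mathcal A_+/\mathcal A_+^2$. It has rank $\rho_j$. For a line bundle $N$ on $\mathcal C$, put
$$k(N)=\deg N+\deg D,\qquad\mathcal F_j=V_j^\vee\otimes N^j.$$

**Lemma 1.2.** *We have $\deg\mathcal F_j=\rho_j\,j\,k(N)+e_j\chi$ and $\chi\sum e_j=-\chi(r+|R|/2)$. Every quotient bundle of $\mathcal F_j$ has slope at least $j\,k(N)-\chi\dim G$.*

*Proof.* Over the smooth fibers, $\mathcal O_J(0)\otimes\mathcal L$ has a unique metric with invariant curvature on the fibers and norm one along the zero section. By (1.2) and (1.4) it induces a global metric on the pullback of $\mathcal O(1)\otimes D$ to $Y^w$. If $x$ is $q^y$ times a unitary element, with $y\in\mathfrak t$, a section of $\Theta^j$ has squared norm $|\theta(x)|^2e^{-2\pi j|y|^2\operatorname{Im}\tau}$.

Integrate over the fibers with total mass one. The $\theta_\lambda$ are orthogonal, and a Gaussian integral gives
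$$\|\theta_\lambda\|^2=\text{const}\cdot(\operatorname{Im}\tau)^{-r/2}|q|^{-|\lambda|^2/j}.$$
The standard generator of $\mathcal L$ has squared Hodge norm proportional to $\operatorname{Im}\tau$. Hence $\mathcal A_j\otimes D^j\otimes\mathcal L^{r/2}$ is flat away from the nodal points. At each of these its curvature current has nonnegative point masses $|\lambda|^2/2j$. Its degree is therefore $6\chi\sum|\lambda|^2/j$, and all its quotients have nonnegative degree.

The $\mathcal A_+$-adic filtration has associated graded algebra $\operatorname{Sym}(\bigoplus V_j)$. So (1.1) gives $\deg(V_j\otimes D^j)=-e_j\chi$, which is the first assertion.

The relative canonical bundles of $Y^w$ and $\mathcal W$ are $\mathcal L^r$ and $\mathcal O(-h)\otimes\bigotimes\det V_j$. The ramification divisor is half the pullback of $\Delta$. The Hurwitz formula and (1.4) give the second assertion.

The bundles $V_j\otimes D^j\otimes\mathcal L^{r/2}$ have no negative quotients, and their degrees add up to $\chi(r+|R|/2+r(r+1)/2)$. A subbundle of $V_j\otimes D^j$ thus has slope at most $\chi(\dim G+r(r+1))/2\le\chi\dim G$. Dualizing finishes the proof. ∎

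For $G\ne E_8$, the number $e_j$ is the sum of the weights of Wirthmüller's generators of index $j$ [20]. We shall not need this.

Call a point of $Y^w/W$ *regular* if its stabilizer in $W$ is trivial.

**Lemma 1.3.** *There is a twisted bundle on $F_i$ whose pullback to $E_i$ is a flat $T$-bundle defining a regular point $\xi_i$. Suppose that $\mathbb Z/m_i$ acts by the same character on $N_{x_i}$ and on $\mathcal O(1)_{\xi_i}$. Then:*

(i) *A generator of $\mathbb Z/m_i$ acts on $(\mathcal F_j)_{x_i}$ with the eigenvalues of the permutation $\sigma_i$ of $\{\alpha:g_\alpha=j\}$.*

(ii) *Let $\mathcal V_N$ be the twist of $\mathcal V$ by $N$. The image in $\mathcal W$ of every nonzero fixed point of $(\mathcal V_N)_{x_i}$ comes from a flat twisted bundle on $F_i$. At a regular such point, the local monodromy of $Y^w\to\mathcal W$ is conjugate to $\sigma_i^{\pm1}$.*

*Proof.* Write $z=w\cdot F_i$ and $m=m_i$. Choose a basis $a,b$ of $\pi_1(F_i)$ with $\pi_1(E_i)=\langle a,b^m\rangle$. Let $x\in T$ be the exponential of the barycenter of the alcove. Its stabilizer in $W$ is trivial, and $\sigma_i(x)=z^{-1}x$.

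Let $y$ be a unitary lift of $\sigma_i^{\pm1}$ to the normalizer of $T$. For the appropriate sign, the pair $(x,y)$ defines a flat bundle of class $z$ on $F_i$. Its pullback has holonomy $(x,y^m)\in T^2$, so it is regular.

The deck transformation conjugates the holonomy by $y$. It therefore acts on the fiber of $Y^w$ as translation by the class with holonomy $(z^{\pm1},1)$. On the tangent space to the fiber of $\mathcal W$ at $\xi_i$ it acts as $\sigma_i^{\pm1}$. By the hypothesis on $N$, the point $\xi_i$ lifts to a fixed point of $(\mathcal V_N)_{x_i}$. The action on this cone is linear in suitable homogeneous coordinates, so its fixed locus is a linear space of dimension $r_i+1$.

For a suitable marking of $E_i$, the translation is the one in (1.3). That map permutes the functions $q^{|\lambda|^2/2j}\theta_\lambda$ by the diagram automorphism of $\Omega_j$. Now $\Omega_j$ is equivariantly the set of monomials of degree $j$ in variables indexed by $\widetilde\Pi$, of degrees $g_\alpha$. By induction on $j$, the space $V_j$ is the permutation representation on the variables of degree $j$.

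The actual action on $(\mathcal F_j)_{x_i}$ differs from this by $\psi^j$, for some scalar $\psi$. An orbit $O$ contributes the eigenvalues $\psi^{g_O}\zeta$ with $\zeta^{n_O}=1$. There are $r_i+1$ orbits, so each must contribute the eigenvalue $1$. This proves (i).

Finally, multiply $x$ and $y$ by unitary elements of the identity component of $T^{\sigma_i}$. The resulting points of $\mathcal W$ form a closed irreducible set of dimension $r_i$ through $\xi_i$. This set is the projectivized fixed space, which proves (ii). ∎

Call $N$ *admissible* if it satisfies the hypothesis of Lemma 1.3 for all $i$. The numbers $k(N)$ for admissible $N$ form one coset of $\mathbb Z$. The admissible $N$ with given $k(N)$ form a torsor under $\operatorname{Pic}^0C$.

## 2. The section associated to a stable bundle.

Let $\mathfrak X\to\mathcal C$ be the stack of twisted bundles on the fibers of $\pi$. It is smooth, and its fibers are irreducible because $G$ is simply connected. We use three known results.

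(a) On smooth fibers, the unstable bundles have codimension at least two, and the semistable bundles have moduli space $Y^w/W$ [3], [9].

(b) Let $\xi$ be a flat unitary $T$-bundle on a smooth fiber, with automorphism group $G_\xi\subset G$ and stabilizer $W_\xi$. Near $\xi$, the map to the moduli space is the product of a disc with $[\mathfrak g_\xi/G_\xi]\to\mathfrak t_{\mathbb C}/W_\xi$. This is the slice theorem [1], [17].

(c) For a connected reductive group with simply connected derived group, the regular elements of the Lie algebra, modulo conjugation, form a gerbe over the adjoint quotient. Its band is the sheaf of Weyl-equivariant maps from the cameral cover to the maximal torus [5].

Let $\mathcal W^\circ$ consist of the regular points, together with the points over smooth nonmultiple fibers whose stabilizer is generated by one reflection. Its complement has codimension at least two. The group $\mathbb C^*$ acts freely on the part of $\mathcal V$ over $\mathcal W^\circ$. Otherwise $-1$ would fix a divisor, whereas at least two of the $g_\alpha$ are odd.

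Since coroots are primitive in $\Lambda$, the fixed locus of the reflection $s_\alpha$ on a smooth fiber of $Y$ is $\ker\alpha$. Thus for $\xi\in\mathcal W^\circ$ the group $G_\xi$ is $T$ or a Levi subgroup with derived group $SL_2$.

On $\mathfrak X\times_{\mathcal C}J$, let $\vartheta$ be the canonical section of $\det R\Gamma(\operatorname{ad}P\otimes\ell)^{-1}$. Let $\Phi$ be the divisor on $\mathcal W\times_{\mathcal C}J$ whose pullback to $Y^w\times_{\mathcal C}J$ is
$$r\{\ell=0\}+\sum_{\alpha\in R}\{\ell+\alpha(\xi)=0\}.$$
It is defined by a form of degree $2h$ on $\mathcal V$.

**Lemma 2.1.** *The map in* (a) *extends to a morphism $\varphi:\mathfrak X\to[\mathcal V/\mathbb C^*]$ with $\varphi^*\Phi=\operatorname{div}\vartheta$. There is an open substack $\mathfrak X^\circ\subset\mathfrak X$, with complement of codimension at least two, which is a gerbe over $\mathcal W^\circ$. Its band is the sheaf of $W$-equivariant maps $Y^w\to T$. If a section of $\mathcal W^\circ$ is transverse to $\Delta$, every lift of it to $\mathfrak X$ lies in $\mathfrak X^\circ$.*

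For smooth fibers the extension $\varphi$ is in [3].

*Proof.* Over regular points, including those on nodal fibers, induction from $T$-bundles is étale, because the root line bundles have no cohomology. Its image is a $T$-gerbe over the regular locus. Together with (a), this defines a map from an open substack of $\mathfrak X$ onto $\mathcal W^\circ$.

By (a), (b) and the irreducibility of the fibers, the complement of this substack has codimension at least two. Line bundles and their sections extend across it, and we obtain $\varphi$. The divisors $\varphi^*\Phi$ and $\operatorname{div}\vartheta$ agree over the regular locus. Neither contains the product of $J$ with a component of $\varphi^{-1}\Delta$, so they are equal.

Suppose that $\varphi(P)\in Y^w/W$. Then $\vartheta(P,\cdot)$ is not identically zero, so $\operatorname{ad}P$ is semistable. Its Jordan–Hölder factors are torsion free of rank one and degree zero. A factor contributes a zero of $\vartheta(P,\cdot)$ exactly when it is invertible. There are $\dim G$ zeros, so all the factors are invertible.

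On a nodal fiber, $P$ is consequently trivial on the normalization. It is given by an element of $G$, whose class in $T/W$ is $\varphi(P)$ by continuity. Thus $\varphi^{-1}(\mathcal W^\circ)$ is exactly the open substack with which we began.

Define $\mathfrak X^\circ$ by removing, in the local models (b), the elements whose $\mathfrak{sl}_2$-component is zero. These have codimension three, and (c) identifies the gerbe. The equation of $\Delta$ pulls back to the determinant on $\mathfrak{sl}_2$, which vanishes to second order at zero. This proves the last assertion. ∎

The *instanton number* of a bundle $P$ on $S$ is $k=c_2(\operatorname{ad}P)/2h$. For fixed $w$, its topologically possible values form one coset of $\mathbb Z$. Fix $k$ in this coset and an ample divisor $H$. We use the suitable polarization $L=H+bf$, where $b$ is large in terms of $k$.

We recall the effect of this choice. Let $\mathcal E$ be a slope semistable torsion free sheaf with the rank and Chern classes of $\operatorname{ad}P$. Let $c$ be the first Chern class of a subsheaf of $L$-degree zero. Bogomolov's inequality bounds $c^2$ from below, and the Hodge index theorem gives
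$$c^2\le-2b(c\cdot f)^2/(H\cdot f).$$
For large $b$ it follows that $c\cdot f=c\cdot H=0$.

So stability no longer changes as $b$ increases. In particular $\mathcal E$ is semistable on the generic fiber. Also $P$ is stable, in Ramanathan's sense, if the nilradical of every rational reduction to a proper parabolic subgroup has negative fiber degree.

Let $\mathfrak M$ be the stack of $L$-stable twisted bundles with instanton number $k$. Its expected dimension is
$$d=2hk-\chi\dim G.$$
A twisted bundle on $S$ is a section of $\mathfrak X$. Composing with $\varphi$ gives a line bundle $N$ on $\mathcal C$ and a section $s$ of $\mathcal V_N$.

**Lemma 2.2.** *The line bundle $N$ is admissible, and $k(N)$ is the instanton number of $P$. If $P$ is stable, then $s\ne0$.*

*Proof.* The stack of twisted bundles on $F_i$ is connected. Hence the character of $N$ at $x_i$ agrees with that of the bundle in Lemma 1.3.

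Remove $r\{\ell=0\}$ from $\operatorname{div}\vartheta$ and restrict to $\ell=0$. This gives
$$\det R\pi_*(\operatorname{ad}P)^{-1}\otimes\mathcal L^r\cong s^*\mathcal O(\Delta).$$
By Grothendieck–Riemann–Roch the left side has degree $2hk-|R|\chi$. Now apply (1.4).

If $P$ is stable, it is semistable on a general fiber. There $\vartheta$ is not identically zero, so $s\ne0$. ∎

## 3. The fibration of the moduli space.

From now on we assume that
$$k>\chi\dim G+2g+t.\tag{3.1}$$
For the moment we also assume that $k=k(N)$ for some admissible $N$. Theorem 3.3 will produce bundles with such instanton numbers. The two cosets of $\mathbb Z$ therefore coincide, and this assumption is automatic.

Since $\mathcal F_j(-\sum\epsilon^*x_i)\subset\epsilon^*\epsilon_*\mathcal F_j$, Lemma 1.2 shows that all quotients of $\epsilon_*\mathcal F_j$ have slope greater than $2g-1$. Hence
$$H^1(C,\epsilon_*\mathcal F_j(-x))=0\quad\text{for all }x\in C.\tag{3.2}$$
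By Lemma 1.2, Lemma 1.3(i) and Riemann–Roch, $n_j=h^0(\mathcal F_j)$ is given by
$$n_j=\rho_j(jk+1-g)+e_j\chi-\sum_{i=1}^t\ \sum_{O:\,g_O=j}\frac{n_O-1}2,\tag{3.3}$$
where the inner sum runs over orbits of $\sigma_i$.

Let $B$ be the stack of pairs $(N,s)$ with $N$ admissible, $k(N)=k$ and $s$ a nonzero section of $\mathcal V_N$. Let $\eta$ be the first Chern class of the line bundle on $B$ with fiber $N_x$, for a general point $x$.

**Lemma 3.1.** *The stack $B$ is smooth, proper and irreducible. Its dimension $n$ satisfies*
$$d-2n=r(\chi+2g-2)+\sum_{i=1}^t(r-r_i),\tag{3.4}$$
*and $\int_B\eta^n=h^g\prod_jj^{-n_j}$.*

*Proof.* A section of $\mathcal V_N$ is a graded homomorphism $\mathcal A\to\bigoplus N^j$. Suppose it is given in degrees less than $j$. Since $H^1(\mathcal F_j)=0$, its extensions to degree $j$ form an affine space under $H^0(\mathcal F_j)$.

So $B$ is a bundle of weighted projective stacks over a torsor under $\operatorname{Pic}^0C$, with the weight $j$ occurring $n_j$ times. Thus $n=\sum n_j+g-1$, and (3.4) follows from (3.3) and Lemma 1.2.

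Degenerating $\mathcal A$ to its associated graded algebra gives a smooth proper family of such stacks. We may therefore compute $\eta^n$ on the weighted projectivization of the bundles with fibers $H^0(\mathcal F_j)$. Normalize the Poincaré bundle at $x$. These bundles then have Chern characters $n_j-\rho_jj^2\theta$, where $\theta$ is the theta class. The weighted Segre class is
$$\prod_jj^{-n_j}e^{\rho_jj\theta}=e^{h\theta}\prod_jj^{-n_j},$$
and its integral is the stated number. ∎

For a section $s$ of $\mathcal W$, let $\widetilde{\mathcal C}=\mathcal C\times_{\mathcal W}Y^w$ be its cameral cover.

**Lemma 3.2.** *A general point of $B$ defines a section of $\mathcal W^\circ$ transverse to $\Delta$. Its cameral cover is connected. The number of branch points belonging to short roots is*
$$b_s=|R_s|\Big(\frac{2k}{\nu r}-\chi\Big).$$

*Proof.* Apply (3.2) degree by degree. Evaluation of sections at an ordinary point is smooth and surjective onto the fiber of $\mathcal V_N$, with irreducible fibers. Evaluation at $x_i$ is onto the fixed locus, which contains regular points. The vertex and the complement of $\mathcal W^\circ$ have codimension at least two. The first assertion follows by a dimension count and generic smoothness.

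By (1.4), $s^*\Delta_{R'}$ has degree $\iota k-|R'|\chi$, where $\iota=\sum_{R'}|\alpha|^2/r$. This gives $b_s$. By (3.1) the degree is positive for each $W$-orbit $R'$, so the monodromy contains a reflection from every conjugacy class.

Consider the space of pairs $(s,x)$ with $x$ ordinary and $s(x)$ regular. It maps smoothly, with irreducible fibers, to the regular locus of $\mathcal W$. The pullback of $Y^w$ to it is therefore connected. Over an open subset of $B$ this space is a topological fiber bundle, so the monodromy group of a general fiber is normal in $W$. Hence that group is $W$. ∎

Let $\mathcal T$ be the sheaf on $\mathcal C$ of $W$-equivariant holomorphic maps $\widetilde{\mathcal C}\to T$.

**Theorem 3.3.** *The fiber of $\mathfrak M\to B$ over a general point is nonempty and is isomorphic to the stack of $\mathcal T$-torsors on $\mathcal C$. Along this fiber, $\mathfrak M$ is smooth of dimension $d$.*

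*Proof.* By Lemma 2.1, the twisted bundles over $s$ are the global sections of a gerbe with band $\mathcal T$. We first show that this gerbe has a section.

Let $\mathbb L$ and $\mathcal H$ be the sheaves on $C$ of equivariant maps from $\widetilde{\mathcal C}$ to $\Lambda$ and to $\mathfrak t_{\mathbb C}$. Call the branch points and the $x_i$ *special*. Let $I_x$ be the local group at a special point, which is $\mathbb Z/2$ or $\mathbb Z/m_i$. The exponential sequence gives
$$0\to\mathbb L\to\mathcal H\to\epsilon_*\mathcal T\to\bigoplus_xH^1(I_x,\Lambda)\to0.\tag{3.5}$$
Since $\mathcal H$ is coherent, $H^2(C,\epsilon_*\mathcal T)=0$. The Leray spectral sequence then shows that $H^2(\mathcal C,\mathcal T)$ injects into $\bigoplus_iH^2(\mathbb Z/m_i,T)$.

The $i$-th component of the class of our gerbe is the obstruction to realizing $s(x_i)$ by a twisted bundle on $F_i$. It vanishes by Lemma 1.3(ii). So the gerbe is trivial. Its sections are algebraic by GAGA, and they have instanton number $k$ by Lemma 2.2.

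Next we show that every such bundle $P$ is stable. On the geometric generic fiber,
$$\operatorname{ad}P=(\mathfrak t_{\mathbb C}\otimes\mathcal O)\oplus\bigoplus_{\alpha\in R}L_\alpha.$$
The $L_\alpha$ have degree zero, and they are nontrivial and distinct because $s$ is general. A nilradical of nonnegative fiber degree must have degree zero. It contains no nonzero semisimple elements, so it is $\bigoplus_{R'}L_\alpha$ for a set $R'$ disjoint from $-R'$. By Lemma 3.2 the set $R'$ is $W$-stable, and hence empty. So $P$ is stable.

Finally, $R^1\pi_*\operatorname{ad}P=s^*T_{\mathcal W/\mathcal C}$, because $\mathfrak X^\circ$ is a gerbe over $\mathcal W^\circ$. This bundle is a quotient of a successive extension of the $\mathcal F_j$. Therefore $H^2(\operatorname{ad}P)=0$. ∎

The calculation in Section 4 needs only Theorem 3.3, since components of $\mathfrak M$ which do not dominate $B$ will contribute nothing. The next result shows that for large $k$ there are no such components. For vector bundles and a fixed polarization, generic smoothness is known [11], but our polarization varies with $k$. The proof uses an isotropy argument similar to the one for the global nilpotent cone [12].

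**Proposition 3.4.** *For all sufficiently large $k$, every component of $\mathfrak M$ dominates $B$, and so is generically smooth of dimension $d$.*

*Proof.* We write $O(1)$ for quantities bounded independently of $k$. Let $P$ be a general point of a reduced component $X$. Put $\mathcal E=\operatorname{ad}P$ and $\mathcal K=\pi_*\mathcal E$. Let $\mathcal R$ be the torsion subsheaf of $R^1\pi_*\mathcal E$. By relative duality, the quotient by $\mathcal R$ is $\mathcal N=\mathcal K^\vee\otimes\mathcal L^{-1}$.

Stability implies that $\mathcal K$ has no subbundle of positive degree. Hence $h^2(\mathcal E)$ and $h^2(\mathcal E(-F_i))$ are $O(1)$, and
$$h^1(\mathcal E)=2h^1(\mathcal K)+h^0(\mathcal R)+O(1)=2hk+O(1).\tag{3.6}$$

The tangent space $T_PX$ has bounded codimension in $H^1(\mathcal E)$, and its image has bounded codimension in $H^1(\mathcal E|F_i)$. Thus $P|F_i$ lies in a Harder–Narasimhan stratum of bounded codimension. There are finitely many of these, so $\mathcal R$ has a bounded number of generators at $x_i$. It follows that $h^0(\mathcal R')=\deg\mathcal R'+O(1)$ for every subsheaf $\mathcal R'\subset\mathcal R$.

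*The fibers of $X\to B$.* Let $Q$ be a smooth chart of a general fiber, with family $\mathcal E_y$. The Jordan–Hölder factors of $\mathcal E_y$ on the geometric generic fiber of $\pi$ are fixed by $s$. By Atiyah's classification, only finitely many bundles have these factors. Vector bundles which become isomorphic after a field extension are already isomorphic. So, after shrinking $Q$, the family is isomorphic to a constant family $\mathcal E_0$ away from a divisor in $\mathcal C\times Q$. In particular its Kodaira–Spencer classes map into $H^0(\mathcal R)$.

Relative duality gives a perfect pairing on $\mathcal R$, with values in principal parts of sections of $R^1\pi_*\mathcal O_S$. If $v$ is the coboundary of a cochain $a$ with poles on the fiber, then $\langle v,v'\rangle=\operatorname{tr}(a\cup v')$. For a Kodaira–Spencer class, we may take $a$ to be the difference between local holomorphic connections in the $Q$-direction and the meromorphic connection coming from $\mathcal E_0$.

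We claim that at a general point of $Q$ any two Kodaira–Spencer classes pair to zero. This is a local question along the divisor, and there are two cases.

Suppose first that a component of the divisor moves in $\mathcal C$. Near its general point, the $\mathcal E_y$ are semistable on the fibers, and $\mathcal E_0$ has a full flag with quotients of fiber degree zero. Transport this flag to $\mathcal E_y$ and saturate it. The result is a flag of subbundles, because a degree zero quotient of a semistable degree zero bundle on a smooth curve is locally free. Its graded pieces form constant families, locally on $\mathcal C\times Q$. We can thus choose $a$ triangular and $v'$ strictly triangular, and the trace vanishes.

Suppose next that the component is a fixed point $u=0$, where $u$ is a local coordinate. The bundles $\mathcal E_y\cap u^p\mathcal E_0$, for $p\in\mathbb Z$, interpolate between $\mathcal E_y$ and a constant family. Each successive quotient is torsion free on the fiber. By the local classification of such modules over the function field of $Q$, each inclusion is locally diagonal. Its entries are $1$, $u$, or at a node one of the two factors of $u$. Hence there are local connections preserving both bundles, and the pairing is the same for two consecutive families. It is zero for a constant family. This proves the claim.

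The Kodaira–Spencer classes therefore generate a subsheaf of $\mathcal R$ of at most half its degree. By (3.6),
$$\dim Q\le h^1(\mathcal K)+\tfrac12h^0(\mathcal R)+O(1)=hk+O(1).$$
Since $\dim X\ge d$ and $\dim B=hk+O(1)$, the image of $X$ in $B$ has codimension at most a constant $c$.

*Dominance.* Choose $p$ general points of $C$, where $p$ is large but independent of $k$. For large $k$, Lemma 1.2 shows that simultaneous evaluation at these points is smooth on $B$. So its derivative on $T_PX$ has corank at most $c$. As $p>c$, at least one of the evaluations is dominant on $X$. Thus $P$ is regular on a general fiber.

It follows that evaluation of $H^0(\mathcal N)$ at $p$ general points has corank at most $c$. If $H^1(\mathcal N(-\epsilon^*x))\ne0$ for some $x\in C$, then $\mathcal N$ has a line bundle quotient of bounded degree. The corank would then be at least $p-O(1)$, which is impossible for large $p$.

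Thus $\mathfrak M$ is smooth at $P$, and so is restriction to each ordinary fiber and to each $F_i$. By Lemmas 1.3 and 2.1, a general $P\in X$ is a section of $\mathfrak X^\circ$. Every deformation of its section $s$ then lifts, because the obstructions lie in $H^2$ of a coherent sheaf on $\mathcal C$. Hence $X$ dominates $B$. ∎

## 4. The leading coefficient.

Gómez and Sols [13] construct a projective moduli space of semistable principal $G/Z$-sheaves as a geometric invariant theory quotient. Its points have slope semistable torsion free adjoint sheaves $\mathcal E$, and it contains the stable bundles as an open subset. Let $\overline{\mathcal M}$ be the closure of the set of $L$-stable bundles with invariants $(w,k)$.

Let $\Sigma$ be a smooth fiber or a smooth curve in a multiple of $H$, and let $\ell$ be a line bundle of degree $g(\Sigma)-1$ on it. A power of $\det R\Gamma(\mathcal E|\Sigma\otimes\ell)^{-1}$ descends to $\overline{\mathcal M}$ by Kempf's criterion. Indeed, a one-parameter group of automorphisms splits $\mathcal E$ into summands of $L$-degree zero, and these have degree zero on $\Sigma$.

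Let $2h\,\mu(\Sigma)$ be the resulting rational divisor class. On a family of bundles, $\mu(\Sigma)$ is the slant product of $c_2(\operatorname{ad}P)/2h$ with $[\Sigma]$. For $SL_2$ this is Donaldson's $\mu$-map.

Let $[\overline{\mathcal M}]$ be the $d$-dimensional part of the fundamental cycle of the stack of stable $G/Z$-bundles, closed up in $\overline{\mathcal M}$. Thus each component is divided by the order of its generic automorphism group. By Proposition 3.4 this is the whole fundamental cycle for large $k$. The Donaldson polynomial is $\int_{[\overline{\mathcal M}]}\mu(\,\cdot\,)^d$.

Let $M$ be the positive symmetric operator on $\mathfrak t$ defined by
$$|Mv|^2=\sum_{\alpha\in\widetilde\Pi}g_\alpha(\alpha^\vee,v)^2.$$
It commutes with each $\sigma_z$. Put $\mathfrak t_i=(1-\sigma_i)\mathfrak t$, and define
$$a_G=\nu^{|R_s|/(\nu r)}\prod_{\alpha\in\widetilde\Pi}g_\alpha^{-g_\alpha},\qquad c_G=\nu^{-|R_s|/2}\prod_jj^{-e_j}.$$
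The last product is finite, since Lemma 1.2 shows that $e_j=0$ when $\rho_j=0$.

**Theorem 4.1.** *Let $S$ be a nodal elliptic surface, let $G$ be simple and simply connected, and let $w\cdot f=0$. Suppose that $k>\chi\dim G+2g+t$, and define $n$ by* (3.4). *Then*
$$\int_{[\overline{\mathcal M}]}\mu(f)^m\mu(H)^{d-m}=\begin{cases}0,&m>n,\\(d-n)!\;\Gamma\,(H\cdot f)^{d-n},&m=n,\end{cases}$$
*where*
$$\Gamma=\frac{h\,|Z|}{|H^1(S;Z)|}\;a_G^{\,k}\;c_G^{\,\chi}\;(\det M)^{2g-2}\prod_{i=1}^t\frac{m_i^{r_i}\det(M|\mathfrak t_i)}{\det(1-\sigma_i|\mathfrak t_i)}.$$
*Moreover, $\mu(f)^n$ is numerically zero on every component of $\overline{\mathcal M}$ which is not generically smooth of dimension $d$.*

The last assertion shows that the formula is unchanged if any cycle supported on such components is added to $[\overline{\mathcal M}]$.

We deduce the theorem from the following more precise statement. Let $\delta$ and $\delta_i$ be the discriminants of the lattices $\Lambda$ and $\Lambda^{\sigma_i}$, and put $d_i=\det(1-\sigma_i|\mathfrak t_i)$.

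**Theorem 4.2.** (i) *Let $X'$ be a normal projective variety, generically finite over a component of $\overline{\mathcal M}$. Suppose that a dense open subset of $X'$ carries a corresponding family of twisted bundles, whose map to the coarse space of $B$ extends to $X'$. Then $\mu(f)$ and $\eta$ are numerically equivalent on $X'$.*

(ii) *If $\mathfrak M_s$ is a general fiber of $\mathfrak M\to B$, regarded as a stack, then*
$$\int_{\mathfrak M_s}\frac{\mu(H)^{d-n}}{(d-n)!}=(H\cdot f)^{d-n}\,\delta^{g-1}\nu^{b_s/2}\prod_{i=1}^tm_i^{r_i}\Big(\frac{\delta}{\delta_id_i}\Big)^{1/2}.$$

*Proof of* (i). For a smooth fiber over $x$ and $\ell\in J_x$, the canonical section of the determinant bundle defines an effective $\mathbb Q$-Cartier divisor of class $2h\mu(f)$. The equation $\Phi(s(x),\ell)=0$ defines one of class $2h\eta$. By Lemma 2.1 they agree on the given open subset.

Every sheaf in $\overline{\mathcal M}$ is semistable on a general fiber, and every $s\in B$ is nonzero at a general point. So for general $(x,\ell)$, neither divisor contains a component of the complement of the open subset. The two divisors are therefore equal. ∎

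For (ii) we use the sheaves of (3.5). Since the cameral cover is connected, $H^0(\mathbb L)$ and $H^0(\mathcal H)$ vanish and $H^2(\mathbb L)$ is finite. Hodge theory on the coarse cameral curve gives $H^1(\mathbb L)\otimes\mathbb R\cong H^1(\mathcal H)$. Hence $A=H^1(\mathcal H)/H^1(\mathbb L)$ is an abelian variety, and its dimension is $d-n$ by Theorem 3.3. It is polarized by
$$\omega(a,a')=\int_C(a\wedge a'),$$
where the coefficients are paired by the inner product on $\mathfrak t$.

**Lemma 4.3.** *On each component of $\mathfrak M_s$, the class $\mu(H)$ pulls back to $(H\cdot f)\,\omega$ on $A$.*

*Proof.* Represent two classes $a,a'\in H^1(\mathbb L)$ by closed real forms which vanish near the special points. Replace them by multiples if necessary. Twisting $P$ by the flat torsors with connection forms $2\pi i(ua+u'a')$ gives a family over a two-torus with coordinates $u,u'$. The family is constant near the special fibers.

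Away from those fibers, the structure group reduces to the normalizer of $T$. The twist adds $\pm(du\wedge\alpha(a)+du'\wedge\alpha(a'))$ to the Chern form of the root line bundle $L_\alpha$. We have $c_2(\operatorname{ad}P)=-\frac12\sum c_1(L_\alpha)^2$. Its $du\wedge du'$ component is therefore
$$\sum_{\alpha\in R}\alpha(a)\wedge\alpha(a')=2h\,(a\wedge a').$$
This form is pulled back from $C$, and its integral over $\Sigma$ is $2h(\Sigma\cdot f)\,\omega(a,a')$. ∎

It remains to find the $\omega$-volume of the stack of $\mathcal T$-torsors. We write it as a product of local terms. The idea is borrowed from Witten's identification of symplectic volume with torsion [21].

*Proof of Theorem 4.2*(ii). Consider first torsors under $\mathcal H/\mathbb L$. Their automorphism group is $H^1(\mathbb L)_{\rm tors}$, and their isomorphism classes form an extension of $H^2(\mathbb L)$ by $A$. So their stack has volume
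$$v=\frac{|H^2(\mathbb L)|}{|H^1(\mathbb L)_{\rm tors}|}\operatorname{Pf}(\omega).$$

The inner product defines a map $\mathbb L\to R\mathcal Hom(\mathbb L,\mathbb Z)$. Its cone $\mathcal Q$ has finite cohomology stalks. By Verdier duality, the cohomology of the target is that of $R\operatorname{Hom}(R\Gamma(\mathbb L),\mathbb Z)[-2]$. Thus the torsion groups in degrees one and two are interchanged, and the map on the free part of $H^1$ is $\omega$. Consequently
$$\prod_p|H^p(C,\mathcal Q)|^{(-1)^p}=v^{-2}.$$

We compute the same product from the stalks. At a nonspecial point the stalk is $\Lambda^*/\Lambda$, of order $\delta$. At a special point with monodromy $\gamma$, the stalk of $\mathbb L$ is $\Lambda^\gamma$. The stalk of its dual has $(\Lambda^*)^\gamma$ in degree zero and $\operatorname{Ext}(\Lambda/(1-\gamma)\Lambda,\mathbb Z)$ in degree one. Put
$$i_x=[(\Lambda^*)^\gamma:\Lambda^\gamma],\qquad u_x=\big|(\Lambda/(1-\gamma)\Lambda)_{\rm tors}\big|=|H^1(I_x,\Lambda)|.$$
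A triangulation of $C$ with the special points among its vertices gives
$$v^2=\delta^{2g-2}\prod_x\frac{\delta u_x}{i_x}.$$

By (3.5), passing from $\mathcal H/\mathbb L$ to $\epsilon_*\mathcal T$ divides the volume by $\prod u_x$. Since $H^2(\epsilon_*\mathcal T)=0$, passing to torsors on $\mathcal C$ then multiplies it by the orders of the stalks
$$(R^1\epsilon_*\mathcal T)_{x_i}=H^2(\mathbb Z/m_i,\Lambda).$$
The required volume is therefore
$$\delta^{g-1}\prod_x\Big(\frac{\delta}{u_xi_x}\Big)^{1/2}\prod_i|H^2(\mathbb Z/m_i,\Lambda)|.\tag{4.1}$$

To evaluate the local terms, split $\mathfrak t$ into the kernel and the image of $1-\gamma$. Let $\Lambda_0,\Lambda_1$ be the intersections of $\Lambda$ with these two subspaces, and $\overline\Lambda_0,\overline\Lambda_1$ its orthogonal projections. Let $d_x$ be the determinant of $1-\gamma$ on its image. Writing $\operatorname{cov}$ for covolume, we have
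$$\sqrt\delta=\operatorname{cov}\Lambda_0\operatorname{cov}\overline\Lambda_1=\operatorname{cov}\Lambda_1\operatorname{cov}\overline\Lambda_0.$$
Also $(\Lambda^*)^\gamma$ is dual to $\overline\Lambda_0$, and $u_x=[\Lambda_1:(1-\gamma)\overline\Lambda_1]$. Hence
$$i_x=\operatorname{cov}\Lambda_0\operatorname{cov}\overline\Lambda_0,\qquad u_x=d_x\frac{\operatorname{cov}\overline\Lambda_1}{\operatorname{cov}\Lambda_1},\qquad\Big(\frac{\delta}{u_xi_x}\Big)^{1/2}=\frac{\operatorname{cov}\Lambda_1}{\sqrt{d_x}}.$$

At a branch point, $\Lambda_1=\mathbb Z\alpha^\vee$ and $d_x=2$. The contribution is $1$ for a long root and $\sqrt\nu$ for a short root.

At $x_i$ we have $H^2(\mathbb Z/m_i,\Lambda)=\Lambda_0/m_i\overline\Lambda_0$. The total contribution of this point is
$$\frac{\operatorname{cov}\Lambda_1}{\sqrt{d_i}}\cdot m_i^{r_i}\frac{\operatorname{cov}\overline\Lambda_0}{\operatorname{cov}\Lambda_0}=m_i^{r_i}\Big(\frac{\delta}{\delta_id_i}\Big)^{1/2}.$$
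Substituting in (4.1) and applying Lemma 4.3 proves (ii). ∎

The last step converts these lattice invariants into determinants of $M$.

**Lemma 4.4.** *We have $(\det M)^2=h\delta\prod g_\alpha$, and*
$$\frac{\det(M|\mathfrak t_i)}{d_i}=\Big(\frac{\delta}{\delta_id_i}\Big)^{1/2}\prod_Og_O^{(n_O-1)/2},$$
*where $O$ runs over the orbits of $\sigma_i$.*

*Proof.* Consider the exact sequence $0\to\mathbb Z\to\mathbb Z^{\widetilde\Pi}\to\Lambda\to0$. It shows that $d_i=\prod n_O$. Since $H^1(\langle\sigma_i\rangle,\mathbb Z)=0$, it also shows that $\Lambda^{\sigma_i}$ is generated by the sums $\beta_O=\sum_{\alpha\in O}\alpha^\vee$, with the single relation $\sum g_O\beta_O=0$. Omitting $\beta_O$ leaves a basis of a sublattice of index $g_O$.

For $v$ fixed by $\sigma_i$ we have $|Mv|^2=\sum_O(g_O/n_O)(\beta_O,v)^2$. The Cauchy–Binet formula gives
$$\det(M|\mathfrak t^{\sigma_i})^2=\sum_Og_O^2\,\delta_i\prod_{O'\ne O}\frac{g_{O'}}{n_{O'}}=h\,\delta_i\prod_O\frac{g_O}{n_O}.$$
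The same calculation for the identity gives the first assertion. Dividing one formula by the other gives the second. ∎

*Proof of Theorem 4.1.* Every component of $\overline{\mathcal M}$ has a cover $X'$ as in Theorem 4.2(i). So $\mu(f)^m$ is numerically zero for $m>n$, and $\mu(f)^n$ is numerically zero on components which do not dominate $B$. The remaining components are generically smooth of dimension $d$ by Theorem 3.3.

The general fiber $\mathfrak M_s$ is already compact, so the boundary adds nothing to it. The map from twisted bundles to $G/Z$-bundles has degree $|H^1(S;Z)|/|Z|$ as a map of stacks. Therefore
$$\int_{[\overline{\mathcal M}]}\mu(f)^n\mu(H)^{d-n}=\frac{|Z|}{|H^1(S;Z)|}\int_B\eta^n\int_{\mathfrak M_s}\mu(H)^{d-n}.$$
By Lemma 3.1 and (3.3),
$$\int_B\eta^n=h^g\prod_\alpha g_\alpha^{-g_\alpha k+g-1}\prod_jj^{-e_j\chi}\prod_{i=1}^t\prod_Og_O^{(n_O-1)/2}.$$
Multiply this by Theorem 4.2(ii), insert $b_s$ from Lemma 3.2, and apply Lemma 4.4. ∎

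For $G=SL_N$ we have $a_G=c_G=1$ and $\det M=h=N$. If $w\cdot F_i$ has order $a_i$, then
$$r_i=N/a_i-1,\qquad d_i=a_i^{N/a_i},\qquad\delta_i=Na_i^{N/a_i-2}.$$
Thus
$$\Gamma=\frac{N^{2g}}{|H^1(S;\mathbb Z/N)|}\prod_{i=1}^t\Big(\frac{m_i}{a_i}\Big)^{N/a_i-1}.$$
The surfaces of [7] are simply connected, with multiplicities $2m_1$ and $m_2$, and there $N=2$, $a_1=2$, $a_2=1$. We obtain $d-2n=p_g$ and $\Gamma=m_2$. These are the intersection numbers of [7, Theorem 4.2], from which the main theorem of that paper is deduced.

In that case the proof also covers the whole range of [7]. Inequality (3.1) was used only for (3.2) and for the existence of branch points. Write $\epsilon_*\mathcal F_1=\mathcal O(a)\oplus\mathcal O(a')$ with $a\le a'$, so that $a+a'=2k-2\chi-\frac12$. No section of $\mathcal W$ lies in $\Delta$, because the isotropy group at $x_1$ fixes none of the four points of $\Delta$ there. Applying this to the summand $\mathcal O(a')$ gives $4(k-a')-2\chi\ge0$, and hence $a\ge k-\frac32\chi-\frac12$. So both conditions hold when $4k\ge6p_g+5$. In [7] the odd integer $4k$ is required to be at least $8p_g+4$.

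Finally, $d-2n$ is the order at $u=0$ of
$$\det(e^{uM}-1)^{\chi+2g-2}\prod_{i=1}^t\frac{\det(e^{uM}-1)}{\det(e^{uM/m_i}-\sigma_i)}.$$
The number $\Gamma$ is the first nonzero coefficient of this function, multiplied by $h|Z|\,a_G^k(c_G/\det M)^\chi/|H^1(S;Z)|$. In view of [6] and [19], we expect that for $p_g>0$ the function governs all the coefficients of the Donaldson polynomial. We have proved this only for the leading one.
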